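\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{exam}[Thm]{Example}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Minimal resolutions of Chinese algebras]
{Minimal resolutions of Chinese algebras via algebraic Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Chen, Y.~Liu and G.~Zhou proved that the Chinese algebra of rank $n$ has a
finite free bimodule resolution and that its minimal resolution has length
$n(n+1)/2$. We construct the minimal resolution itself, both one-sided and
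two-sided, in every rank and over every commutative ring. Its generators are
indexed by an explicit family of graphs with marked vertices. This determines
all multigraded Betti numbers and shows that they are independent of the
characteristic. We also obtain a recursion for the Poincar\'e polynomial and a
minimal space of generators of the Yoneda algebra.
\end{abstract}

\subjclass[2010]{16E05, 16E30, 20M50}
\keywords{Algebraic Morse theory; Betti numbers; Chinese algebra; Minimal
resolution; Yoneda algebra}

\maketitle
\tableofcontents

\section*{Introduction}

The Chinese monoid was found by G.~Duchamp and D.~Krob \cite{DK} among the
monoids that grow like the plactic monoid. J.~Cassaigne, M.~Espie, D.~Krob,
J.-C.~Novelli and F.~Hivert \cite{CEKNH} gave it a normal form and an insertion
algorithm, and Y.~Chen and J.~Qiu \cite{CQ} found a finite Gr\"obner-Shirshov
basis. N.~Hage and P.~Malbos \cite{HM} described generators for the relations
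among its relations.

Let $A_n$ be the algebra of the Chinese monoid of rank $n$. J.~Chen, Y.~Liu and
G.~Zhou \cite{CLZ} developed algebraic Morse theory \cite{S06,Kozlov,JW} from
the Homological Perturbation Lemma and applied it to $A_n$. Their Theorem~6.5
states that, over a field, $A_n$ is homologically smooth and has global
dimension $n(n+1)/2$. The proof determines the last nonzero group
$\Tor^{A_n}_i(k,k)$. It does not determine the intermediate ones, because the
Anick resolution on which it rests is not minimal for $n\geq3$, and the
construction of a minimal two-sided resolution is left open at the end of
\cite[Section~6]{CLZ}. For small ranks, Anick resolutions and Hochschild
cohomology groups were computed by H.~Alhussein, as reported in the
acknowledgements of \cite{CLZ}. We know of no earlier determination of the
Betti numbers in general rank.

In this paper we construct the minimal resolution for all $n$ and over any
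commutative ring; see Theorem~\ref{Thm: main}. The theorem of Chen, Liu and
Zhou is recovered by looking at its last term.

\medskip

We now describe the contents section by section.

The first section collects the results that we quote. In the second section we
splice $n$ Koszul complexes into a free resolution of the trivial module. Its
basis consists of all graphs on $\{1,\dots,n\}$ with some vertices marked. The
third section defines a Morse matching on this resolution, whose critical
vertices we call admissible graphs.

The fourth section shows that no further cancellation is possible. We compute
$\Tor^{A_n}(k,k)$ by removing the generators one at a time. The essential point
is that the complex obtained at each step splits in the derived category; see
Proposition~\ref{Prop: splitting}. The minimal resolutions are assembled in the
fifth section.

In the last section we count. If $H_n(u,v)$ is the polynomial in which
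$u^av^e$ has coefficient $\dim\Tor^{A_n}_{a+e}(k,k)_{a+2e}$, then
\[
H_n=1+u\,\frac{q^n-1}{q-1}
+uv\sum_{l=1}^{n-1}\Big(\frac{q^{n-l}-1}{q-1}\Big)^{2}q^{(n-l)(l-1)}H_l,
\qquad q=1+v;
\]
see Theorem~\ref{Thm: recursion}. We also show that the Yoneda algebra has
minimal generators exactly in the cohomological degrees
$1,\dots,\lfloor(n+1)^2/4\rfloor$; see Theorem~\ref{Thm: Yoneda}.

\section{Algebraic Morse theory and Chinese algebras}

In this section we fix notation and state three known theorems. Unless
otherwise specified, $k$ is a nonzero commutative ring and $\ot=\ot_k$.
Intervals such as $[l,m]$ and $(l,m]$ consist of integers.

Let $X$ be a complex of free left modules over a ring, with a chosen basis. Its
weighted quiver has an arrow $e\to e'$ of weight $w$ whenever the basis element
$e'$ occurs in $de$ with coefficient $w\neq0$. A \emph{partial matching} $\M$
is a set of arrows with invertible weights, no two of which share a vertex.
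Unmatched vertices are \emph{critical}. Replace each arrow of $\M$, of weight
$w$, by a \emph{dotted} arrow of weight $-w^{-1}$ in the opposite direction,
and call the other arrows \emph{thick}. A path is \emph{zigzag} if the two
kinds of arrows alternate along it. The weight $w(\gamma)$ of a path $\gamma$
is the product of the weights of its arrows, in the order in which they occur.

\begin{Thm}[{\cite{S06}; \cite[Proposition~3.2, Theorem~3.3]{CLZ}}]
\label{Thm: Morse}
If there is no infinite zigzag path, then $X$ is homotopy equivalent to the
complex $X^\M$ that is free on the critical vertices and has differential
$d^\M e=\sum_{e'}\sum_\gamma w(\gamma)e'$. Here $e'$ runs over the critical
vertices of degree one less than $e$, and $\gamma$ over the zigzag paths from
$e$ to $e'$.
\end{Thm}

\begin{Thm}[{Homological Perturbation Lemma \cite{HK};
\cite[Theorem~1.4]{CLZ}}]\label{Thm: HPL}
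Let $\iota:(L,b)\to(M,b)$ and $\pi:(M,b)\to(L,b)$ be mutually inverse homotopy
equivalences of complexes of modules, with $\iota\pi=1+bh+hb$. Suppose that
$b+\delta$ is another differential on $M$ and that $\delta h$ is locally
nilpotent. Then $b+\sum_{r\geq0}\pi(\delta h)^r\delta\iota$ is a differential
on $L$, and the resulting complex is homotopy equivalent to $(M,b+\delta)$.
\end{Thm}

The \emph{Chinese algebra} $A_n$ is the $k$-algebra with generators
$x_1,\dots,x_n$ and relations
\begin{equation}\label{Eq: relations}
x_cx_bx_a=x_cx_ax_b=x_bx_cx_a\qquad(a\leq b\leq c).
\end{equation}
We put $A_0=k$. The algebra $A_n$ is $\N^n$-graded, and the sum of the entries
of a multidegree is called the \emph{internal degree}. A module is
\emph{trivial} if all the $x_i$ act by zero; in particular $k$ is regarded as a
trivial module. As in \cite[Definition~5.1]{CLZ}, a free resolution by left
modules (resp.\ bimodules) is \emph{minimal} if its differential is killed by
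$k\ot_{A_n}-$ (resp.\ by $k\ot_{A_n}-\ot_{A_n}k$).

\begin{Thm}[\cite{CEKNH,CQ}]\label{Thm: normal form}
The products $w_1w_2\cdots w_n$, where
\[
w_l=(x_lx_1)^{t_{l1}}\cdots(x_lx_{l-1})^{t_{l,l-1}}x_l^{t_{ll}},
\qquad t_{lj}\in\N,
\]
form a $k$-basis of $A_n$.
\end{Thm}

Thus $A_{l-1}$ is both a subalgebra of $A_l$ and the quotient $A_l/(x_l)$.

\section{An iterated Koszul resolution}

In this section we construct a free resolution of $k$ whose differential is
given by a simple combinatorial rule.

Put $x_\infty=1$ and $\Sigma_l=[1,l-1]\cup\{\infty\}$, with $\infty$ as the
largest element. Fix $l$, and write $z_p=x_lx_p$ for $p\in\Sigma_l$. The
relations \eqref{Eq: relations} give
\begin{equation}\label{Eq: minmax}
z_px_b=x_{\max(p,b)}z_{\min(p,b)}\qquad(p,b\in\Sigma_l).
\end{equation}
This is the elementary step of the insertion algorithm of \cite{CEKNH}. Since
$x_lx_p$ commutes with $x_b$ for $p\leq b\leq l$, the $z_p$ commute with each
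other. By Theorem~\ref{Thm: normal form} they generate a polynomial algebra
$C_l$, and the multiplication $A_{l-1}\ot C_l\to A_l$ is bijective.

Let $\Lambda_l$ be the exterior algebra on symbols $e_p$, $p\in\Sigma_l$, where
$e_p$ has homological degree one and the multidegree of $z_p$. For
$P=\{p_1>\dots>p_j\}$ put $e_P=e_{p_1}\wedge\dots\wedge e_{p_j}$. Consider the
Koszul complex
\[
K_l=A_l\ot\Lambda_l,\qquad
d(ae_P)=\sum_{t=1}^j(-1)^{t-1}az_{p_t}e_{P\setminus\{p_t\}}.
\]
As $A_l$ is a free right $C_l$-module, $K_l$ is a free resolution of the left
$A_l$-module $A_l\ot_{C_l}k=A_{l-1}$.

\begin{Lem}\label{Lem: bimodule}
For $b<l$, the rule
\begin{equation}\label{Eq: rule}
e_P\,x_b=
\begin{cases}
x_b\,e_P&\text{if no element of $P$ is $\geq b$,}\\
x_p\,e_{(P\setminus\{p\})\cup\{b\}}
 &\text{if $p$ is the only element of $P$ that is $\geq b$,}\\
0&\text{if at least two elements of $P$ are $\geq b$}
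\end{cases}
\end{equation}
makes $K_l$ a complex of $A_l$-$A_{l-1}$-bimodules, and $K_l\to A_{l-1}$ a
quasi-isomorphism of such complexes.
\end{Lem}

\begin{proof}
Let $L\subset A_l$ be the part of degree one in $x_l$. It is an
$A_{l-1}$-bimodule, and the $z_p$ are a basis of it as a left module. Sending
$e_P$ to the antisymmetrisation of $z_{p_1}\ot\dots\ot z_{p_j}$ embeds the
$j$-th term of $K_l$ into $A_l\ot_{A_{l-1}}L^{\ot_{A_{l-1}}j}$. Under this
embedding $d$ is the multiplication of the first two factors, which is a
bimodule map. So it suffices to check that right multiplication by $x_b$ acts
on the image by \eqref{Eq: rule}.

By \eqref{Eq: minmax}, the letter crosses a pure tensor from right to left, and
each factor keeps the smaller index and passes on the larger one. This gives
the first two cases. In the third case, let $p',p$ be the two rightmost indices
$\geq b$ of a pure tensor, in this order. They are replaced by $\min(p,p')$ and
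$b$, and the letter continues with index $\max(p,p')$. The outcome is symmetric
in $p$ and $p'$, so the terms of the antisymmetrisation cancel in pairs.
\end{proof}

\begin{Def}
A marked graph on $[1,n]$ is a simple graph $G$ with vertex set $[1,n]$,
together with a set of marked vertices. We identify $G$ with the tuple
$(P_n,\dots,P_1)$, where $P_i\subseteq\Sigma_i$ consists of the neighbours of
$i$ smaller than $i$, together with $\infty$ if $i$ is marked. The homological
degree of $G$ is the number of marks plus the number of edges. The $i$-th entry
of its multidegree is the valency of $i$, increased by one if $i$ is marked.
\end{Def}

\begin{Prop}\label{Prop: K}
The complex $K=K_n\ot_{A_{n-1}}K_{n-1}\ot_{A_{n-2}}\cdots\ot_{A_1}K_1$ is a
graded free resolution of the left $A_n$-module $k$. It has the basis
$e_G=e_{P_n}\ot\dots\ot e_{P_1}$ indexed by the marked graphs, and
\begin{equation}\label{Eq: d}
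de_G=\sum_{i=1}^n\sum_{p\in P_i}(-1)^{\epsilon(i,p)}
\big((e_{P_n}\ot\dots\ot e_{P_{i+1}})x_ix_p\big)\ot e_{P_i\setminus\{p\}}
\ot e_{P_{i-1}}\ot\dots\ot e_{P_1},
\end{equation}
where $\epsilon(i,p)=\sum_{j>i}|P_j|+|\{p'\in P_i:p'>p\}|$.
\end{Prop}

\begin{proof}
Let $K'$ be the corresponding complex for $A_{n-1}$. It is bounded and free, so
Lemma~\ref{Lem: bimodule} gives a quasi-isomorphism
$K=K_n\ot_{A_{n-1}}K'\to K'$, and we conclude by induction.
Formula~\eqref{Eq: d} is the differential of a tensor product.
\end{proof}

To evaluate the term $(i,p)$ of \eqref{Eq: d}, one moves first $x_i$ and then
$x_p$ to the left by \eqref{Eq: rule}. The result is zero or $\pm we_{G'}$, for
a monomial $w$ and a marked graph $G'=(P'_n,\dots,P'_1)$. We have
\begin{equation}\label{Eq: sizes}
P'_i=P_i\setminus\{p\},\qquad |P'_j|=|P_j|\quad(j\neq i).
\end{equation}
In particular, distinct nonzero terms involve distinct graphs $G'$.

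\begin{Lem}\label{Lem: scalar terms}
Suppose that the term $(i,p)$ of $de_G$ is $\pm e_{G'}$. Then $G$ has marked
vertices $\alpha>\beta\geq i$ with the following properties.
\begin{itemize}
\item[(a)] We have $\beta=i$ if and only if $p=\infty$. No vertex of
$(i,\alpha)$ other than $\beta$ is marked in $G$. The marked vertices of $G'$
are those of $G$ except $\alpha$ and $\beta$.
\item[(b)] $P'_j=P_j$ for $j>\alpha$.
\item[(c)] Let $c$ be the largest among $i$ and the finite elements of the sets
$P_j$, $j<\alpha$. Then $c\notin P_\alpha$ and
$P'_\alpha=(P_\alpha\setminus\{\infty\})\cup\{c\}$. All finite elements of the
sets $P'_j$, $j\leq\alpha$, are at most $c$.
\end{itemize}
\end{Lem}

\begin{proof}
Consider a letter $x_b$ that meets a set $P$ with nonzero result. If
$\infty\notin P$, it continues with index $\max(P\cup\{b\})$ and leaves behind
a subset of $P\cup\{b\}$. If $\infty\in P$, then all finite elements of $P$ are
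smaller than $b$, and the letter is \emph{absorbed}: $b$ replaces $\infty$, and
nothing further to the left changes.

Since $w=1$, every moving letter is absorbed. If $p=\infty$, let $\beta=i$ and
let $\alpha$ be the first marked vertex above $i$, which absorbs $x_i$. If $p$
is finite, let $\beta<\alpha$ be the first two marked vertices above $i$, which
absorb $x_i$ and $x_p$ respectively. In the second case the index deposited at
$\beta$ is met again by the second letter. So in both cases the index arriving
at $\alpha$ is the largest among $i$ and the finite elements of the $P_j$ with
$i<j<\alpha$. This is $c$, because the finite elements of $P_j$ are smaller
than $i$ for $j\leq i$. All assertions follow.
\end{proof}

\section{A Morse matching on marked graphs}

In this section we reduce $K$ by a matching that trades two marks for the edge
joining them.

We cut a marked graph $G$ into \emph{blocks} by the following procedure,
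starting with $m=n$. If the graph induced on $[1,m]$ has no edge and at most
one mark, we stop. Otherwise let $l$ be the largest integer such that the graph
induced on $[l,m]$ has an edge or two marks. The interval $J=(l,m]$ is
nonempty, and it contains no edge and at most one mark. Let $s$ be the marked
vertex of $J$ if there is one. If there is none, then $l$ has a neighbour in
$J$, and we let $s$ be the largest such neighbour. The triple $(m,l,s)$ is a
block of $G$. Its type and the next step are given by the table.
\[
\begin{array}{c|c|l|l}
\text{type}&\text{mark in }J&\text{condition on }l&\text{next step}\\ \hline
1&\text{yes}&\text{has a neighbour in }[s,m]&\text{repeat with }m:=l\\
2&\text{yes}&\text{no neighbour in }[s,m],\text{ unmarked}
 &\text{repeat with }m:=l-1\\
3&\text{no}&\text{marked}&\text{repeat with }m:=l-1\\
\mathrm U&\text{yes}&\text{no neighbour in }[s,m],\text{ marked}&\text{stop}\\
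\mathrm D&\text{no}&\text{unmarked}&\text{stop}
\end{array}
\]
Note that the blocks preceding $(m,l,s)$, and their types, depend only on the
sets $P_j$ with $j>m$.

\begin{Def}\label{Def: admissible}
A marked graph is upper (resp.\ lower) if it has a block of type $\mathrm U$
(resp.\ $\mathrm D$), and admissible otherwise. The set of admissible marked
graphs on $[1,n]$ is denoted by $\Adm_n$.
\end{Def}

Let $G$ be upper, with last block $(m,l,s)$. Let $G^\flat$ be obtained from $G$
by erasing the marks at $s$ and $l$ and adding the edge $\{l,s\}$.

\begin{Lem}
The map $G\mapsto G^\flat$ is a bijection from upper graphs to lower graphs,
and $e_{G^\flat}$ has coefficient $\pm1$ in $de_G$.
\end{Lem}

\begin{proof}
The graph $G^\flat$ has the same blocks as $G$, except that the last one now
has type D. The inverse map erases the edge $\{l,s\}$ of a block of type D and
marks its ends. In the term $(l,\infty)$ of $de_G$, the letter $x_l$ crosses
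the sets $P_{l+1},\dots,P_{s-1}\subseteq[1,l]$ without any change. It is then
absorbed by $P_s$, whose finite elements are smaller than $l$. So this term is
$\pm e_{G^\flat}$, and by \eqref{Eq: sizes} no other term involves $G^\flat$.
\end{proof}

Thus the arrows $G\to G^\flat$ form a partial matching $\M$, whose critical
vertices are the admissible graphs.

\begin{Prop}\label{Prop: acyclic}
There is no infinite zigzag path for $\M$.
\end{Prop}

\begin{proof}
To a block $(m,l,s)$ attach the quadruple $(s,-l,\nu,\varepsilon)$, where
\[
(\nu,\varepsilon)=
\begin{cases}
(|P_l|,1)&\text{for types }1,2,3,\\
(|P_l|,0)&\text{for type U},\\
(|P_l|+1,0)&\text{for type D}.
\end{cases}
\]
Let $\kappa(G)$ be the concatenation of the quadruples of the successive blocks
of $G$. We compare these sequences lexicographically. By construction
$\kappa(G^\flat)=\kappa(G)$.

There are finitely many marked graphs, so an infinite zigzag path would contain
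a zigzag cycle. No arrow increases the internal degree. Hence all weights on
the cycle are $\pm1$, and each of its thick arrows goes from an upper graph $G$
to a lower graph $G'\neq G^\flat$. It suffices to prove that
$\kappa(G')>\kappa(G)$ for such an arrow. Let $i,p,\alpha,\beta,c$ be as in
Lemma~\ref{Lem: scalar terms}.

If $\alpha$ were smaller than the entry $l$ of the last block of $G$, then $G'$
would be upper, by part (b) of that lemma. So $G$ has a block $(m,l,s)$ such
that either $\alpha=s$ and the type is 1, 2 or U, or $\alpha=l$ and the type is
3 or U. Since $i<\alpha\leq m$, the preceding blocks and their quadruples are
the same for $G$ and $G'$, by part (b) and \eqref{Eq: sizes}. As $G'$ contains
the edge $\{c,\alpha\}$, it has a next block $(m,l',s')$, with quadruple
$(s',-l',\nu',\varepsilon')$.

We have $i\leq\beta\leq l$, and all finite elements of the $P_j$ with $j\leq m$
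are at most $l$. Hence $c\leq l$. It follows that $G'$ has no edge and at most
one mark in $(l,m]$, so $l'\leq l$. There are three cases.

\begin{itemize}
\item[(i)] $\alpha=s$, and the type is 1, 2 or U. The edge $\{c,s\}$ gives
$l'\geq c\geq i$, and $G'$ has no mark in $(i,m]$. So $s'$ is the largest
neighbour of $l'$ in $(l',m]$ in the graph $G'$. If $l'>c$, then $s'>s$ by
Lemma~\ref{Lem: scalar terms}(c). If $l'=c$, then $s'\geq s$. We are therefore
done unless $s'=s$ and $l'=c=l$.

In that situation $l=c\notin P_s$, and $l\notin P_j=P'_j$ for $s<j\leq m$. So
the block of $G$ has type 2 or U. In type 2 the vertex $l$ is unmarked, and in
type U it equals $\beta$. Either way $l$ is unmarked in $G'$, and the block of
$G'$ has type D. If $i=l$, then $\beta=l$, the type is U and $p=\infty$, which
gives $G'=G^\flat$. Hence $i<l$, and $\nu'=|P_l|+1>\nu$.

\item[(ii)] $\alpha=l$, and the type is 3. The sets $P_j$ with $j>l$ are
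unchanged and $l$ loses its mark. So $(l',s')=(l,s)$ and the new block has type
D. As $i<l$, we get $\nu'=\nu+1$.

\item[(iii)] $\alpha=l$, and the type is U. The vertex $s$ is still marked, so
$s'=s$. If $l'<l$ we are done. If $l'=l$, the new block has type 2, so that
$\nu'=\nu$ and $\varepsilon'=1>0=\varepsilon$.\qedhere
\end{itemize}
\end{proof}

\section{Homology of Chinese algebras}

In this section $k$ is a field. We prove that $\Tor^{A_n}(k,k)$ has one basis
element for each admissible graph. Modules are graded right modules, and a
module with a homological grading is regarded as a complex with zero
differential.

For a bounded complex $M$ of $A_l$-modules put
\[
\Phi_l(M)=M\ot_{A_l}K_l=M\ot\Lambda_l .
\]
This is a complex of $A_{l-1}$-modules: $x_b$ acts by \eqref{Eq: rule}, and the
letter that emerges on the left acts on $M$. By Lemma~\ref{Lem: bimodule},
$\Phi_l$ preserves quasi-isomorphisms and computes
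$-\ot^{\mathbf L}_{A_l}A_{l-1}$. By Proposition~\ref{Prop: K}, the homology of
$\Phi_1\cdots\Phi_l(k)$ is $\Tor^{A_l}(k,k)$.

Let $S=k[y_1,\dots,y_{l-1}]$, regarded as a quotient of $A_l$ by $x_l\mapsto0$
and $x_b\mapsto y_b$ for $b<l$.

\begin{Lem}\label{Lem: commutative}
Let $M$ be an $S$-module, and define $\eta$ on $M\ot\Lambda_l$ by
$\eta(m\ot e_P)=m\ot(e_\infty\wedge e_P)$.
\begin{itemize}
\item[(a)] The letters $x_b$, $b<l$, act on $M\ot\Lambda_l$ by commuting
operators. Thus $M\ot\Lambda_l$ is again an $S$-module.
\item[(b)] For $\xi\in M\ot\Lambda_l$ and $a,b,c<l$, the element
$\eta(\xi x_a)x_bx_c$ depends only on $\xi$, the multiset $\{a,b,c\}$ and
$\min(b,c)$.
\end{itemize}
\end{Lem}

\begin{proof}
All the operators involved are obtained by applying $M\ot_S-$ to operators on
$S\ot\Lambda_l$ that are linear over the first factor. So we may take $M=S$.
Embed $S$ in $R=k[y_1^{\pm1},\dots,y_{l-1}^{\pm1}]$, and put $y_\infty=1$ and
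$f_p=y_p^{-1}e_p$. Let $\phi_b$ be the endomorphism of the exterior $R$-algebra
$R\ot\Lambda_l$ defined by $\phi_b(f_p)=f_{\min(p,b)}$. In each of its three
cases, \eqref{Eq: rule} says that $\xi x_b=y_b\phi_b(\xi)$. Since
$\phi_a\phi_b=\phi_{\min(a,b)}$, we obtain (a) and
\[
\eta(\xi x_a)x_bx_c=y_ay_by_c\,f_{\min(b,c)}\wedge\phi_{\min(a,b,c)}(\xi),
\]
which proves (b).
\end{proof}

The $A_l$-module underlying $\Phi_{l+1}\cdots\Phi_n(k)$ has the tuples
$(P_n,\dots,P_{l+1})$ as a basis. A letter acts by moving to the left, and the
result is zero unless the letter is absorbed.

\begin{Def}
For $0\leq l\leq n$, let $\Omega_l$ be the $A_l$-submodule spanned by the
tuples $(P_n,\dots,P_{l+1})$ in which all $P_j$ are contained in
$[1,l]\cup\{\infty\}$ and at most one $P_j$ contains $\infty$. We give it the
zero differential. In particular $\Omega_n=k$.
\end{Def}

Fix $l\in[1,n]$. Write $\Omega_l=N\oplus W$, where $N$ is spanned by the tuples
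with a mark and $W$ by those without. Every letter maps $N$ into $W$ and kills
$W$. Write also $W=W_0\oplus W_+$, where $W_+$ is spanned by the tuples in
which $l$ occurs and $W_0$ by the others.

Right multiplication by $x_l$ is a map $\rho:N\to W_+$. By \eqref{Eq: rule} it
replaces $\infty$ by $l$, the result being zero if the marked set already
contains $l$. It has a section $\sigma:W_+\to N$, which replaces the leftmost
occurrence of $l$ by $\infty$. Put
\[
T_l=\ker\rho,\qquad\Omega'_l=\sigma(W_+)\oplus W.
\]
The space $T_l$ has the homogeneous basis $\omega-\sigma\rho(\omega)$, where
$\omega$ runs over the marked tuples outside the image of $\sigma$. These are
the tuples with $\infty\in P_s$ and $l\in P_j$ for some $j\geq s$.

Renaming $l$ as $\infty$ identifies the vector space $W$ with
$k\ot\Lambda_l\ot\dots\ot\Lambda_l$, with $n-l$ factors $\Lambda_l$. By
Lemma~\ref{Lem: commutative}(a), applied repeatedly, this is an $S$-module. We
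denote this new action on $W$ by $w\circ x_b$. It follows the rule
\eqref{Eq: rule}, except that letters are now absorbed by $l$.

\begin{Lem}\label{Lem: factorisation}
We have $\omega x_b=\rho(\omega)\circ x_b$ for $\omega\in N$ and $b<l$.
Consequently $T_l$ is a trivial module, and $\Omega_l=T_l\oplus\Omega'_l$ as
$A_l$-modules.
\end{Lem}

\begin{proof}
Let $\omega$ be a tuple with $\infty\in P_s$. If $l\in P_s$, then
$\rho(\omega)=0$. Also $\omega x_b=0$, since a letter reaching $P_s$ has index
at most $l$.

Suppose that $l\notin P_s$, and let $P_j$ be the rightmost set that meets
$\{l,\infty\}$. The computations of $\omega x_b$ and $\rho(\omega)\circ x_b$
agree to the right of $P_j$. Unless both have already given zero, they reach
$P_j$ with the same index $b'<l$. Both give zero if $P_j$ has two elements
$\geq b'$. Otherwise both replace its largest element by $b'$, and the second
computation ends. If $j=s$, so does the first. If $j<s$, the first continues
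with the letter $x_l$, whose only effect is to replace $\infty$ by $l$ in
$P_s$. In the second computation this replacement was made by $\rho$. So the
results agree.

It follows that $\ker\rho$ is killed by all letters. Finally, $\Omega'_l$ is a
submodule because it contains $W$.
\end{proof}

Let $T'_l\subseteq\Omega'_l\ot\Lambda_l$ be spanned by the tuples
$\omega\ot e_P$ that have exactly one mark in total and in which $l$ occurs in
$\omega$. This subspace is in general not a submodule. Nevertheless, the next
proposition splits it off with the \emph{trivial} action.

\begin{Prop}\label{Prop: splitting}
In the derived category of graded $A_{l-1}$-modules,
\[
\Phi_l(\Omega'_l)\cong\Omega_{l-1}\oplus T'_l,
\]
where $T'_l$ is regarded as a trivial module.
\end{Prop}

\begin{proof}
Write $Z=\Phi_l(\Omega'_l)$ and $T'=T'_l$, and let
$\Lambda^\circ\subset\Lambda_l$ be spanned by the $e_P$ with $\infty\notin P$.
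Sorting tuples by their number of marks gives $Z=Z^2\oplus Z^1\oplus Z^0$,
where
\[
Z^2=\sigma(W_+)\ot e_\infty\Lambda^\circ,\quad
Z^1=(\sigma(W_+)\ot\Lambda^\circ)\oplus(W\ot e_\infty\Lambda^\circ),\quad
Z^0=W\ot\Lambda^\circ .
\]
Every letter lowers the number of marks by one. The proof has three steps.

\smallskip
\emph{Step 1: the homology of $Z$.}
Products of two letters kill $\Omega'_l$, so only $p=\infty$ contributes to the
differential. We remove the Koszul sign by rescaling $\omega\ot e_P$ by
$(-1)^{|\omega||P|}$, where $|\omega|$ is the homological degree. This does not
affect the action. Then $d$ vanishes on $Z^1\oplus Z^0$, and
\[
d\big(\sigma(w)\ot(e_\infty\wedge e_P)\big)=w\ot e_P
\qquad(w\in W_+,\ \infty\notin P).
\]
So $d$ is a bijection $Z^2\to W_+\ot\Lambda^\circ$. Let $\psi$ be its inverse.
Every tuple of $N$ in which $l$ does not occur lies in $\sigma(W_+)$. Hence, as
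vector spaces,
\begin{equation}\label{Eq: cycles}
\ker d=Z^1\oplus Z^0=\Omega_{l-1}\oplus T'\oplus\operatorname{im}d,
\end{equation}
and $\Omega_{l-1}$ is a subcomplex of $A_{l-1}$-modules of $Z$.

\smallskip
\emph{Step 2: an auxiliary module.}
Letters $x_b$ with $b<l$ preserve the number of occurrences of $l$, so
$T'x_b\subseteq W_+\ot\Lambda^\circ$. On the external direct sum
$E=T'\oplus Z$ define
\[
(\tau,\xi)\,x_b=\big(0,\ \psi(\tau x_b)+\xi x_b\big).
\]
We claim that this makes $E$ an $A_{l-1}$-module. The relations
\eqref{Eq: relations} hold on $Z$. The three words in such a relation have the
same letters, and in each of them the smallest index occurs in one of the last
two places. It is therefore enough to show, for $\tau\in T'$, that
$\psi(\tau x_a)x_bx_c\in Z^0$ depends only on $\tau$, the multiset $\{a,b,c\}$
and $\min(b,c)$.

Apply Lemma~\ref{Lem: commutative} to the $S$-module $M=(W,\circ)$. Define
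$\bar\rho:Z\to M\ot\Lambda_l$ to be $\rho\ot1$ on $\sigma(W_+)\ot\Lambda_l$ and
the identity on $W\ot\Lambda_l$. Then
\begin{equation}\label{Eq: intertwine}
\bar\rho(\xi x_b)=\bar\rho(\xi)x_b\qquad(\xi\in Z^2\oplus Z^1).
\end{equation}
Indeed, let $\xi=\omega\ot e_P$. If $\infty\in P$, the letter never reaches
$\omega$. If $\infty\notin P$, then $\omega\in N$ and
Lemma~\ref{Lem: factorisation} applies. Moreover $\bar\rho\psi=\eta\bar\rho$ on
$W_+\ot\Lambda^\circ$. Using \eqref{Eq: intertwine} three times, we get
\[
\bar\rho\big(\psi(\tau x_a)x_bx_c\big)=\eta\big(\bar\rho(\tau)x_a\big)x_bx_c .
\]
As $\bar\rho$ is injective on $Z^0$, the claim follows from
Lemma~\ref{Lem: commutative}(b).

\smallskip
\emph{Step 3: the splitting.}
In this step a subscript $j$ denotes the homological degree. The module $E$ is
the direct sum of the submodules $E_j=(T')_j\oplus Z_{j+1}$. Let $Y$ be the
complex with $Y_j=E_j\oplus Z_j$, whose differential is zero on $E_j$ and is
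the inclusion $Z_j\to E_{j-1}$ on $Z_j$. The projection of $Y$ onto the trivial
module $T'$ is a quasi-isomorphism, because its kernel is the cone of an
identity map.

Define $g:Y\to Z$ to be the identity on the summand $Z_j$, and put
$g(\tau,\xi)=\tau+d\xi$ on $E_j$. This is a map of modules, since
$d\psi(\tau x_b)=\tau x_b$. It is a chain map, since $g(0,\xi)=d\xi$ and
$d(\tau+d\xi)=0$. By \eqref{Eq: cycles}, the inclusion of $\Omega_{l-1}$ and
$g$ together give a quasi-isomorphism $\Omega_{l-1}\oplus Y\to Z$.
\end{proof}

\begin{Thm}\label{Thm: Tor}
There is an isomorphism, preserving homological degrees and multidegrees,
\begin{equation}\label{Eq: Tor}
\Tor^{A_n}(k,k)\cong\Omega_0\oplus\bigoplus_{l=1}^{n-1}
\Big(\big(T_l\ot\Tor^{A_l}(k,k)\big)\oplus
\big(T'_l\ot\Tor^{A_{l-1}}(k,k)\big)\Big).
\end{equation}
Consequently, in each homological degree and multidegree, the dimension of
$\Tor^{A_n}(k,k)$ is the number of admissible graphs.
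\end{Thm}

\begin{proof}
Lemma~\ref{Lem: factorisation} and Proposition~\ref{Prop: splitting} give
\[
\Phi_l(\Omega_l)\cong\Phi_l(T_l)\oplus T'_l\oplus\Omega_{l-1}.
\]
Start from $\Omega_n=k$, note that $T_n=T'_n=0$, and apply this for
$l=n,\dots,1$. For a trivial $A_m$-module $T$, the homology of
$\Phi_1\cdots\Phi_m(T)$ is $T\ot\Tor^{A_m}(k,k)$. This proves \eqref{Eq: Tor}.

The admissible graphs satisfy the same recursion. Those without a block are the
basis tuples of $\Omega_0$. One whose first block $(n,l,s)$ has type 1 consists
of a tuple $(P_n,\dots,P_{l+1})$ indexing a basis element of $T_l$, followed by
an arbitrary element of $\Adm_l$. If the first block has type 2 or 3, then $l$
has a neighbour in $(l,n]$, because $[l,n]$ carries only one mark. Such a graph
consists of a basis tuple $(P_n,\dots,P_l)$ of $T'_l$, followed by an arbitrary
element of $\Adm_{l-1}$. Here type 2 corresponds to the tuples in
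$\sigma(W_+)\ot\Lambda^\circ$, and type 3 to those in
$W_+\ot e_\infty\Lambda^\circ$. The last assertion follows by induction on $n$,
the case $n=0$ being trivial.
\end{proof}

\section{Minimal resolutions}

In this section $k$ is again any commutative ring, and $A=A_n$.

Let $V$ be the free $k$-module on $\Adm_n$. By Propositions~\ref{Prop: K}
and~\ref{Prop: acyclic} and Theorem~\ref{Thm: Morse}, the Morse complex
\[
F=K^\M=(A\ot V,d^\M)
\]
is a graded free resolution of $k$. Its differential is the finite sum over
zigzag paths whose weights are read off from \eqref{Eq: rule} and
\eqref{Eq: d}.

We pass to bimodules by a standard perturbation argument. Let $A_+$ be the
augmentation ideal and let $B=(\bigoplus_jA\ot A_+^{\ot j},b)$ be the reduced
bar resolution of the left module $k$. By the comparison theorem there are
mutually inverse graded homotopy equivalences $\iota:F\to B$ and $\pi:B\to F$,
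and a graded homotopy $h$ with $\iota\pi=1+bh+hb$. We choose them over $\Z$ and
extend scalars. We use the same letters for the bimodule maps obtained by
applying $-\ot A$. Define $\delta$ on $B\ot A$ by
\[
\delta(a[a_1|\cdots|a_j]a')=(-1)^ja[a_1|\cdots|a_{j-1}]a_ja'\qquad(j\geq1).
\]

\begin{Thm}[Main theorem]\label{Thm: main}
Let $A$ be the Chinese algebra of rank $n\geq1$ over a commutative ring $k$.
\begin{itemize}
\item[(a)] The complex $F=(A\ot V,d^\M)$ is a minimal graded free resolution of
the left $A$-module $k$.
\item[(b)] The bimodule $A\ot V\ot A$, with the differential
\[
\partial=d^\M\ot1+\sum_{r\geq0}\pi(\delta h)^r\delta\iota,
\]
is a minimal graded free resolution of the $A$-bimodule $A$.
\item[(c)] For all $i\geq0$ and $\mathbf a\in\N^n$, the $k$-module
$\Tor^A_i(k,k)_{\mathbf a}$ is free on the admissible graphs of homological
degree $i$ and multidegree $\mathbf a$. In particular it is torsion-free for
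$k=\Z$, and its rank does not depend on $k$.
\end{itemize}
\end{Thm}

\begin{proof}
The differential of $k\ot_AF=V$ is given by an integer matrix that does not
depend on $k$. For $k=\mathbb Q$, Theorem~\ref{Thm: Tor} says that the homology
of this finite-dimensional complex has the same dimension as the complex. So
the matrix is zero. This proves (a) and (c) for every $k$.

The complex $(B\ot A,b\ot1+\delta)$ is the reduced two-sided bar resolution of
$A$. Both $h$ and $\delta$ preserve the total internal degree. The internal
degree of the last tensor factor is preserved by $h$ and raised by $\delta$.
Hence $\delta h$ is locally nilpotent, and Theorem~\ref{Thm: HPL} shows that
$(F\ot A,\partial)$ is a free bimodule resolution of $A$. By (a), the image of
$d^\M\ot1$ lies in $A_+\ot V\ot A$. The other terms of $\partial$ have their
image in $A\ot V\ot A_+$. So the resolution is minimal.
\end{proof}

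\begin{Rem}
The complete graph with all vertices marked is admissible, since all its blocks
have type 1. It has homological degree $n(n+1)/2$ and internal degree $n^2$,
and every other marked graph has smaller homological degree. So both
resolutions consist of finitely generated modules and have length exactly
$n(n+1)/2$. Over a field this gives \cite[Theorem~6.5]{CLZ}.
\end{Rem}

\begin{exam}
Let $n=2$. The only matched pair is
$(\{\infty\},\{\infty\})\to(\{1\},\emptyset)$. Let $g_i$ be the graph with no
edge and with only $i$ marked. Let $r_1$, $r_2$ and $r_{12}$ be the edge
$\{1,2\}$ with the indicated vertices marked. Then
$d^\M g_i=x_ie_{(\emptyset,\emptyset)}$ and
\[
d^\M r_1=(x_2x_1-x_1x_2)g_1,\qquad
d^\M r_2=x_2^2g_1-x_2x_1g_2,\qquad
d^\M r_{12}=x_2r_1 .
\]
\end{exam}

\begin{Rem}
The differential $d^\M$ involves no choices, whereas the formula for $\partial$
depends on the comparison maps $\iota,\pi,h$. The computation of
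$\mathrm{HH}^*(A,A)$, which is also proposed in \cite[Section~6]{CLZ}, is not
carried out here.
\end{Rem}

\section{Betti numbers and the Yoneda algebra}

In this section $k$ is a field, and we draw two consequences.

A graph with $a$ marks and $e$ edges has homological degree $a+e$ and internal
degree $a+2e$. By Theorem~\ref{Thm: main}, the polynomial
\[
H_n(u,v)=\sum_{G\in\Adm_n}u^{\#\text{marks}(G)}v^{\#\text{edges}(G)}
\]
therefore satisfies
$\sum_{i,j}\dim\Tor_i^{A_n}(k,k)_j\,t^iz^j=H_n(tz,tz^2)$. Put $q=1+v$ and
$(r)_q=1+q+\dots+q^{r-1}$.

\begin{Thm}\label{Thm: recursion}
For all $n\geq1$,
\[
H_n=1+u\,(n)_q+uv\sum_{l=1}^{n-1}(n-l)_q^2\;q^{(n-l)(l-1)}\,H_l .
\]
\end{Thm}

\begin{proof}
The graphs without a block contribute $1+nu$. Consider those with first block
$(n,l,s)$, and put $r=n-l$. The edges between $(l,n]$ and $[1,l-1]$ are
arbitrary, which gives a factor $q^{r(l-1)}$. The choice of the mark of the
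block and of the edges between $l$ and $(l,n]$ gives, for types 1, 2 and 3
respectively,
\[
u\sum_{t=0}^{r-1}(q^r-q^t),\qquad u\sum_{t=0}^{r-1}(q^t-1),\qquad u(q^r-1),
\]
where $t=s-l-1$. The rest of the graph contributes $H_l$ in type 1, and
$q^{l-1}H_{l-1}$ in types 2 and 3, with $H_0=1$. So the total for this $l$ is
\[
u\big(rq^r-(r)_q\big)q^{r(l-1)}H_l
+u\big((r+1)_q-r-1\big)q^{(r+1)(l-1)}H_{l-1}.
\]
Sum over $l\in[1,n-1]$. The coefficient of $H_0$ is $u((n)_q-n)$. For
$l\geq1$, the coefficient of $H_l$ is
\[
uq^{r(l-1)}\Big(rq^r-(r)_q+q^r\big((r)_q-r\big)\Big)
=uq^{r(l-1)}(r)_q(q^r-1).
\]
This includes the case $l=n-1$, because $(1)_q-1=0$. Since $q^r-1=v(r)_q$, the
formula follows.
\end{proof}

\begin{exam}
Setting $u=v=t$ gives the Betti numbers $\dim\Tor_i^{A_n}(k,k)$.
\[
\begin{array}{c|ccccccccccc}
n\backslash i&0&1&2&3&4&5&6&7&8&9&10\\ \hline
1&1&1\\
2&1&2&2&1\\
3&1&3&8&12&9&4&1\\
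4&1&4&20&56&94&112&99&62&26&7&1
\end{array}
\]
The total Betti numbers for $n=1,\dots,5$ are $2,6,38,482,12162$.
\end{exam}

\begin{Rem}
The enveloping algebra of the free $2$-step nilpotent Lie algebra on $n$
generators has the same multigraded Hilbert series as $A_n$, but its homology
is different. In characteristic zero its total Betti numbers are
$2,6,36,420,9800,\dots$ \cite{GKT}. Its integral homology is related to that of
matching complexes and has torsion for large $n$; see \cite{Jonsson}.
\end{Rem}

Let $\Ext^{i,j}_{A_n}(k,k)$ be the part of the Yoneda algebra dual to
$\Tor_i^{A_n}(k,k)_j$. It corresponds to graphs with $2i-j$ marks.

\begin{Thm}\label{Thm: Yoneda}
The space $\bigoplus_{i\geq1}\Ext^{i,2i-1}_{A_n}(k,k)$ is a minimal space of
generators of the algebra $\Ext_{A_n}(k,k)$. Its $i$-th summand is nonzero if
and only if $1\leq i\leq\lfloor(n+1)^2/4\rfloor$.
\end{Thm}

\begin{proof}
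We use right modules and prove generation by induction on $n$. Let $(T,m)$ be
one of the pairs $(T_l,l)$ or $(T'_l,l-1)$ with $l<n$. The proof of
Theorem~\ref{Thm: Tor} exhibits the trivial module $T$ as a direct summand of
\[
\Phi_{m+1}\cdots\Phi_n(k)=k\ot^{\mathbf L}_{A_n}A_m
\]
in the derived category of $A_m$. Let $\theta$ be the projection onto $T$. The
corresponding projection in \eqref{Eq: Tor} is induced by
$\theta\ot^{\mathbf L}_{A_m}k$. Hence the corresponding summand of
$\Ext_{A_n}(k,k)=\Ext_{A_m}(k\ot^{\mathbf L}_{A_n}A_m,k)$ consists of the
composites $\zeta\theta$ with $\zeta\in\Ext_{A_m}(T,k)$.

The functor $-\ot^{\mathbf L}_{A_n}A_m$ is left adjoint to the restriction
$\mathrm{res}$ along $A_n\to A_m$. Let $\tilde\theta:k\to T$ be adjoint to
$\theta$. Then $\zeta\theta$ is adjoint to $\mathrm{res}(\zeta)\tilde\theta$.
Now $T$ is a finite sum of shifts of $k$, indexed by tuples with exactly one
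mark. So the components of $\tilde\theta$ lie in the spaces
$\Ext_{A_n}^{i,2i-1}(k,k)$. The components of $\zeta$ lie in $\Ext_{A_m}(k,k)$,
to which the induction hypothesis applies, and $\mathrm{res}$ is a homomorphism
of bigraded algebras. Finally, the summand dual to $\Omega_0$ lies in bidegrees
$(0,0)$ and $(1,1)$. This proves generation.

The number $2i-j$ is additive under products. It is positive on all nonzero
$\Ext^{i,j}$ with $i>0$, because a graph with an edge and no mark is lower. So
products of two classes of positive degree have $2i-j\geq2$, and the space of
generators is minimal.

By Theorem~\ref{Thm: recursion}, the coefficient of $u$ in $H_n$ is
\[
\sum_{i\geq1}\dim\Ext_{A_n}^{i,2i-1}(k,k)\,v^{i-1}
=(n)_q+v\sum_{r=1}^{n-1}(r)_q^2\,q^{r(n-r-1)}.
\]
The first term has positive coefficients exactly at $v^0,\dots,v^{n-1}$, and
the term indexed by $r$ exactly at $v^1,\dots,v^{r(n+1-r)-1}$. The maximum of
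$r(n+1-r)$ for $r\in[1,n]$ is $\lfloor(n+1)^2/4\rfloor$, which gives the last
assertion.
\end{proof}

\end{document}
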